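\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\W{\mathbb W}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\dep{\operatorname{dep}}
\def\TV{\mathrm{TV}}
\def\Nc{\textsc{Ncond}}
\def\cNc{\overline{\textsc{Ncond}}}

\begin{document}
\title{A local limit theorem for the general stochastic matching model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the general stochastic matching model under the policy `First Come, First Matched' (FCFM). Moyal, Bu\v si\'c and Mairesse found its stationary distribution, in product form, when the arrival law satisfies the strict Hall inequalities. We extend their theorem to the case where equalities are allowed: the $n$-step transition probabilities are equivalent to an explicit multiple of the same product form times $n^{-d/2}$, where $d$ is the rank of the saturated inequalities. The model is therefore positive recurrent if $d=0$, null recurrent if $d\in\{1,2\}$, and transient in all other cases. We also show that stability under the strict inequalities does not require independent arrivals. In particular FCFM is maximal for the extended bipartite matching model, which answers a question of Bu\v si\'c, Gupta and Mairesse.
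\end{abstract}

\section{Introduction}

In the general stochastic matching model (GM) of \cite{MM16}, items arrive one at a time, each with a class drawn from a law $\mu$ on the nodes of a finite graph $G$. Items of adjacent classes may be paired off, in which case both leave; the others wait. The model descends from the bipartite matching model (BM) of \cite{CKW09}, in which customers and servers form two independent iid sequences. For the BM under FCFM, the stability condition and a product form were found in \cite{AW12}, and the product form was explained by reversibility in \cite{ABMW18}. The extended bipartite matching model (EBM) of \cite{BGM13} allows a customer and a server who arrive together to be dependent. That paper proves that `Match the Longest' is stable under the natural necessary conditions, and leaves the same question open for FCFM. See also \cite{MBM18} for a construction of stationary versions of the EBM.

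Stability of the GM requires the strict Hall inequalities: each independent set of $G$ must arrive at a lower rate than its neighborhood \cite{MM16}. Moyal, Bu\v si\'c and Mairesse \cite{MBM21} proved that these inequalities suffice under FCFM, and that the stationary distribution has a product form. Comte \cite{Com22} identified the model as an order-independent loss queue, so that the product form is an invariant measure, possibly infinite, for every $\mu$. The theorem has since been extended to multigraphs \cite{BMMR21} and complemented by coupling results \cite{MBM23}, and stability criteria are now available for hypergraphs \cite{Mat26,NB26}. Heavy-traffic limits of the stationary distribution are given in \cite{Com22} and, for related queues with several bottlenecks, in \cite{CBL24}.

Much less is known when a Hall inequality is an equality. The chain is then null recurrent or transient, and we know of no result that decides between the two beyond elementary examples. The closest work concerns another model: Popov \cite{Pop26} recently proved, through a sector condition, that an open Jackson network without overloaded nodes is recurrent if and only if at most two nodes have load one.

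In this paper we classify the GM under FCFM for every connected graph and every arrival law. On the closed Hall region we obtain the exact asymptotics of all transition probabilities. They are governed by the product form of \cite{MBM21} and by an integer $d$, and the theorem of \cite{MBM21} is the case $d=0$. The proof shows that a $d$-dimensional projection of the buffer behaves like a random walk with normal reflection in a polyhedral cone. It borrows the exchange transformation of \cite{ABMW18,MBM21}, the forward coupling argument of \cite{ABMW18}, and a discrete form of Tanaka's estimate for reflection in convex sets \cite{Tan79}. The last step joins a forward and a backward piece of trajectory, as is done for walks in cones in \cite{DW15}. Outside the closed region we find the exponential rate of the return probabilities, but not the subexponential correction. Separately, we remove the independence assumption from the stability statement of \cite{MBM21}, which settles the question of \cite{BGM13} on FCFM.

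Section \ref{sec:model} sets up the model and the cone. Section \ref{sec:main} states and proves the main result, Theorem \ref{thm:main}. Dependent arrivals are treated in Section \ref{sec:dep}.

\section{The model}\label{sec:model}

\subsection{General notation}

Let $G=(\V,\E)$ be a finite connected simple graph with at least two nodes. For $U\subset\V$, let $\E(U)$ be the set of nodes with a neighbor in $U$. Independent sets are non-empty by convention. A word $w$ over $\V$ has length $|w|$, contains $|w|_i$ letters $i$, and has \emph{content} $[w]=(|w|_i)_{i\in\V}$. We write $|\cdot|_1$ for the $\ell^1$ norm of a content, $\equiv$ for congruence modulo $2$, and $\|\lambda-\lambda'\|_\TV=\sup_B|\lambda(B)-\lambda'(B)|$.

The positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $G$ and $\mu$. A sequence is $O(n^{-\infty})$ if it is $O(n^{-p})$ for every $p$.

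\subsection{Formal definition of the model}

Until Section \ref{sec:dep}, the classes $V_0,V_1,\dots$ of the successive items are iid, with a law $\mu$ of full support on $\V$. Under FCFM an arriving item leaves with the oldest waiting item of an adjacent class. If there is none, it joins the buffer. For a word $v$ of arrivals, let $W(v)$ be the word formed by the unmatched items, oldest first.

\subsection{Markov representation}

Let $\W$ be the set of words with no two adjacent classes among their letters. For $W_0\in\W$, the sequence $W_n=W(W_0V_0\dots V_{n-1})$ is a Markov chain on $\W$. We denote its transition matrix by $P$, and its law by $\PP_x$ when $W_0=x$. It is irreducible with period $2$, and $|W_n|\equiv|W_0|+n$. Define
\[
\Pi(w)=\prod_{\ell=1}^{|w|}\frac{\mu(w_\ell)}{\mu(\E(\{w_1,\dots,w_\ell\}))},\quad w\in\W,\qquad \Pi(\emptyset)=1 .
\]
These definitions make sense for any graph without isolated nodes.

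\subsection{Stability of the matching model}

Let $\Nc(G)$ be the set of laws $\mu$ of full support with $\mu(I)<\mu(\E(I))$ for every independent set $I$. Define $\cNc(G)$ in the same way with $\le$ in place of $<$, and call $I$ \emph{saturated} if equality holds. We use two known results.

\begin{itemize}
\item[(A)] \cite[Theorem 1]{MM16}, \cite[Theorem 1]{MBM21}. The set $\Nc(G)$ is non-empty if and only if $G$ is non-bipartite. For $\mu\in\Nc(G)$ the chain is positive recurrent, and its stationary distribution is proportional to $\Pi$.
\item[(B)] \cite{AW12}, see also \cite[Section 2]{ABMW18}. Consider a connected bipartite graph with sides $\A,\B$. Let $(a_k)$ and $(b_k)$ be independent iid sequences, with laws $\mu_\A,\mu_\B$ of full support on $\A,\B$, such that
\begin{equation}\label{eq:crp}
\mu_\A(U)<\mu_\B(\E(U))\quad\text{for all }\emptyset\ne U\subsetneq\A .
\end{equation}
Then the first $k\ge1$ with $W(a_1b_1\dots a_kb_k)=\emptyset$ has finite mean.
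\end{itemize}

\subsection{The critical cone}

Let $\mu\in\cNc(G)$. Give $\mathbb R^\V$ the inner product $\langle f,g\rangle=\sum_i\mu(i)f(i)g(i)$ and the associated norm $\|\cdot\|$. Put
\[
K=\{f\in\mathbb R^\V:\ \langle f,\one\rangle=0,\ f(i)+f(j)\le0\text{ for all }ij\in\E\},\qquad H=\operatorname{span}K,\qquad d=\dim H .
\]
An edge $ij$ is \emph{active} if $f(i)+f(j)=0$ for all $f\in K$. Let $G_0=(\V,\E_0)$ be the graph of active edges. Its components play the role of the resource pooling components of \cite{CBL24}. We write $\W_0,P_0,\Pi_0$ for the state space, the transition matrix and the product form of the model on $G_0$.

\begin{lemma}\label{lem:cone}
\begin{itemize}
\item[(a)] Some $y^*\in K$ satisfies $y^*(i)+y^*(j)\le-1$ on every inactive edge.
\item[(b)] $H$ is the set of all $f$ with $f(i)+f(j)=0$ on every active edge. The graph $G_0$ has no isolated node and has exactly $d$ bipartite components $C_1,\dots,C_d$. The two sides of each $C_k$ have the same $\mu$-mass.
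\item[(c)] Every independent set $I$ of $G_0$ satisfies $\mu(I)\le\mu(\E_0(I))$. In case of equality, $\one_I-\one_{\E_0(I)}\in H$.
\item[(d)] The vectors $\one_I-\one_{\E(I)}$, with $I$ saturated, belong to $K$ and have rank $d$. In particular $d=0$ if and only if $\mu\in\Nc(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), add up one element of $K$ for each inactive edge, and rescale.

Let $U\subset\V$, and let $I$ be the set of nodes of $U$ without a neighbor in $U$. Then $\E(U)$ contains the disjoint sets $U\setminus I$ and $\E(I)$, so $\mu(U)\le\mu(\E(U))$. By the max-flow min-cut theorem and symmetrization, there are weights $x_{ij}=x_{ji}\ge0$ on the edges with $\sum_jx_{ij}=\mu(i)$. Thus
\[
2\langle f,\one\rangle=\sum_{i,j}x_{ij}(f(i)+f(j)).
\]
Taking $f=y^*$ shows that the weights are carried by $\E_0$. Hence $G_0$ has no isolated node, and the inequalities in (c) hold.

If $\langle f,\one\rangle=0$ and $f(i)+f(j)\le0$ on $\E_0$, then $f+ty^*\in K$ for large $t$, so $f\in H$. This gives the rest of (c), and the description of $H$ in (b). So $H$ has the basis $\chi_1,\dots,\chi_d$, where $\chi_k$ equals $\pm1$ on the two sides of $C_k$ and $0$ elsewhere. Since $\langle\chi_k,\one\rangle=0$, (b) follows.

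The vectors in (d) clearly lie in $K$. Conversely, let $f\in K$ and $t>0$. By (b), the sets $I=\{f>t\}$ and $\{f<-t\}$ have the same mass. If they are non-empty, $I$ is independent and $\E(I)\subset\{f<-t\}$. So $I$ is saturated and $\E(I)=\{f<-t\}$. Integrating $\one_{\{f>t\}}-\one_{\{f<-t\}}$ over $t>0$ gives back $f$.
\end{proof}

Define $\xi_i\in H$ by $\langle\xi_i,f\rangle=f(i)$ for all $f\in H$, and set $Y(w)=\sum_\ell\xi_{w_\ell}$. Explicitly, $\xi_i=\chi_k(i)\chi_k/\mu(C_k)$ for $i\in C_k$, and $\xi_i=0$ on the non-bipartite components. The vector $\xi_{V_0}$ is symmetric, and its covariance is the identity of $H$. The map $Y$ takes values in a lattice $\mathbb L$ with $\prod_k\mu(C_k)^{1/2}$ points per unit volume. Finally put
\begin{equation}\label{eq:kappa}
\Theta=\Pi_0\{w\in\W_0:Y(w)=0\},\qquad \Lambda=\Theta\prod_{k=1}^d\mu(C_k)^{1/2},\qquad \kappa^{-1}=\Lambda\int_Ke^{-\|y\|^2/2}\,dy .
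\end{equation}
Lemma \ref{lem:mass} shows that $\Theta$ is finite. For $d=0$ the integral is read as $1$, and $\kappa=1/\Pi(\W)$.

\section{Asymptotic product form}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be connected, bipartite or not, and let $\mu$ have full support.
\begin{itemize}
\item[(i)] Suppose that $\mu\in\cNc(G)$. For all $x,w\in\W$, as $n\to\infty$ with $n\equiv|x|+|w|$,
\begin{equation}\label{eq:llt}
P^n(x,w)\sim\frac{2\kappa}{n^{d/2}}\prod_{\ell=1}^{|w|}\frac{\mu(w_\ell)}{\mu(\E(\{w_1,\dots,w_\ell\}))}.
\end{equation}
Moreover, for every $x\in\W$,
\begin{equation}\label{eq:tv}
\sum_{w\in\W:\ |w|\equiv|x|+n}\Bigl|P^n(x,w)-\frac{2\kappa}{n^{d/2}}\,\Pi(w)\,e^{-\|Y(w)\|^2/2n}\Bigr|\longrightarrow0 .
\end{equation}
\item[(ii)] Suppose that $\mu\notin\cNc(G)$. Then
\[
\lim_{n\to\infty}\frac1{2n}\log P^{2n}(\emptyset,\emptyset)=-\inf_{\nu\in\cNc(G)}\sum_i\nu(i)\log\frac{\nu(i)}{\mu(i)}<0 .
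\]
\end{itemize}
Consequently, the chain is positive recurrent if $\mu\in\Nc(G)$, null recurrent if $\mu\in\cNc(G)$ and $d\in\{1,2\}$, and transient otherwise.
\end{theorem}

For $d=0$, part (i) is (A) together with the convergence theorem for chains of period $2$. In Sections \ref{sub:mass} to \ref{sub:L2} we therefore assume that $\mu\in\cNc(G)$ and $d\ge1$. We first estimate the mass of $\Pi$ and control the reflections. We then prove \eqref{eq:tv}, and strengthen it to an estimate in $L^2(\Pi)$, from which \eqref{eq:llt} follows.

\subsection{Pathwise properties and symmetry}

The two lemmas of this subsection hold on any graph without isolated nodes. A matching of a word $v$ pairs some positions that carry adjacent classes. Let $\sigma(k)$ be the partner of $k$, with $\sigma(k)=\infty$ if $k$ is unmatched. Two positions $k,l$ are \emph{blocking} if $v_kv_l\in\E$, $l<\sigma(k)$ and $k<\sigma(l)$. The following facts are essentially in \cite{ABMW18,MBM23}.

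\begin{lemma}\label{lem:path}
\begin{itemize}
\item[(a)] The FCFM matching is the only matching without a blocking pair.
\item[(b)] On a bipartite graph, it depends on the subwords formed by the two sides, but not on their interleaving.
\item[(c)] For $x\in\W$ and any word $v$, we have $|[W(xv)]-[W(v)]|_1\le|x|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Under FCFM, if $k<l<\sigma(k)$ and $v_kv_l\in\E$, then $l$ is matched on arrival and $\sigma(l)\le k$. Conversely, let $\sigma$ have no blocking pair, and suppose that it agrees with FCFM before the arrival of $l$. If $\sigma(l)<l$, no older compatible item is waiting, as it would block with $l$. If $\sigma(l)>l$, no compatible item is waiting, for the same reason. So the agreement persists.

(b) The blocking condition only compares positions on the same side.

(c) Suppose that one buffer is another one plus an extra item. An arrival has the same effect on both, unless it takes the extra item. In that case the larger buffer becomes the former smaller one, which itself gains or loses one item. So the buffers always differ by one item. Now delete the letters of $x$ one at a time.
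\end{proof}

The invariance in the next lemma is due to \cite{MBM21,Com22}.

\begin{lemma}\label{lem:sym}
For any $\mu$ of full support, $\Pi P=\Pi$. Moreover, for each $n$ the sum
\[
J_n(c,c')=\sum_{[x]=c,\ [z]=c'}\Pi(x)P^n(x,z)
\]
is symmetric in the contents $c,c'$.
\end{lemma}

\begin{proof}
First let the graph be connected and non-bipartite, and let $\mu\in\Nc$. By (A), $\Pi$ is invariant and
\[
\Pi(x)=\sum_{s\ge0}\PP_\emptyset(W_s=x,\ W_1,\dots,W_s\ne\emptyset).
\]
Run the chain until its first visit to $\emptyset$ at a time $N\ge s+n$. Then $J_n(c,c')$ is the total weight $\prod_k\mu(v_k)$ of the pairs $(v,s)$ with the following properties. The word $v$ has length $N\ge s+n$ and $W(v)=\emptyset$. The buffer has content $c$ at time $s$ and $c'$ at time $s+n$. It is non-empty at the times $1,\dots,s$ and $s+n,\dots,N-1$.

Let $\sigma$ be the FCFM matching of $v$, and define
\[
\hat v_{N+1-k}=v_{\sigma(k)},\qquad \hat\sigma(N+1-k)=N+1-\sigma(k).
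\]
If $N+1-k$ and $N+1-l$ were blocking for $\hat\sigma$, then $\sigma(k)$ and $\sigma(l)$ would be blocking for $\sigma$. So $\hat\sigma$ is the FCFM matching of $\hat v$, and $v\mapsto\hat v$ is a weight-preserving involution. Each matched pair keeps the class of its earlier item. Hence the content of the buffer at time $N-t$ for $\hat v$ is the content at time $t$ for $v$. The map $(v,s)\mapsto(\hat v,N-s-n)$ proves the symmetry.

Both assertions are identities between finite sums of rational functions of $\mu$. They hold on the non-empty open set $\Nc$, and hence for all $\mu$ of full support.

For a general graph, add a node $o$ adjacent to all others, use the law $(1-\eps)\mu+\eps\delta_o$, and let $\eps\to0$. The only extra term in the balance equations of the old states is the flow from $o$ to $\emptyset$, which equals $\eps$.
\end{proof}

Since $Y$ is a function of the content, we obtain for $w\in\W$ and $B\subset H$
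\begin{equation}\label{eq:back}
\sum_{z:\,Y(z)\in B}\Pi(z)P^k(z,w)\le\sum_{w':\,[w']=[w]}\Pi(w')\,\PP_{w'}(Y(W_k)\in B).
\end{equation}

\subsection{The mass of the product form}\label{sub:mass}

For an edge $e=ij$ put $\nu_e=-(\xi_i+\xi_j)$. This vector vanishes exactly when $e$ is active. Define the \emph{depth} of $y\in H$ by
\[
\dep(y)=\min_{e\in\E\setminus\E_0}\langle y,\nu_e\rangle .
\]
It is $+\infty$ if all edges are active, and the estimates involving it are then trivial. Otherwise it is Lipschitz, superadditive and positively homogeneous. We have $K=\{\dep\ge0\}$ and $\dep(y^*)\ge1$.

Let $\Gamma$ be $G$ or $G_0$, with neighborhood map $\E_\Gamma$ and product form $\Pi_\Gamma$. Write a state for $\Gamma$ as $w=i_1u_1\dots i_pu_p$, where the $i_s$ are the first occurrences of its distinct letters. Then $u_s$ is a word over $U_s=\{i_1,\dots,i_s\}$. Call $s$ \emph{tight} if $\mu(U_s)=\mu(\E_\Gamma(U_s))$. For $r\ge1$, say that $w$ is \emph{$r$-regular} for $\Gamma$ if $|u_s|\le r$ for every non-tight $s$, and
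\[
\bigl|\,|u_s|_i-|u_s|\mu(i)/\mu(U_s)\bigr|\le r\quad\text{for all $s$ and all $i\in U_s$}.
\]
By Lemma \ref{lem:cone}(c), a word that is $r$-regular for $G$ is also $r$-regular for $G_0$.

\begin{lemma}\label{lem:reg}
Let $w$ be $r$-regular for $\Gamma$.
\begin{itemize}
\item[(a)] $|w|_i=2\mu(i)Y(w)(i)^++O(r)$ for all $i$. In particular $|w|\le C(\|Y(w)\|+r)$.
\item[(b)] If $\Gamma=G$, then $\dep Y(w)\ge-Cr$. If moreover an item arriving in state $w$ is matched along an edge $e$, then $|\langle Y(w),\nu_e\rangle|\le Cr$.
\item[(c)] If $\dep Y(w)>Cr$, then $w\in\W$ and $\Pi(w)=\Pi_0(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t_s=|u_s|/\mu(U_s)$ and
\[
f=\sum_{s\text{ tight}}t_s\,(\one_{U_s}-\one_{\E_\Gamma(U_s)}).
\]
By Lemma \ref{lem:cone}, $f\in H$, and $f\in K$ if $\Gamma=G$. No $\E_\Gamma(U_s)$ meets $U_p$, so regularity gives $|w|_i=\mu(i)f(i)^++O(r)$. The function $|f|$ is constant on each component of $G_0$, so it is orthogonal to $H$. Hence $\langle f^+,g\rangle=\langle f,g\rangle/2$ for $g\in H$, and
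\[
Y(w)=f/2+O(r).
\]
This proves (a) and the first claim of (b).

Suppose that an arriving $i$ is matched with a letter $j$ of $w$. Then $j=i_q$, where $q$ is the first index with $i\in\E(U_q)$. For $s\ge q$, the function $\one_{U_s}-\one_{\E(U_s)}$ equals $1$ at $j$ and $-1$ at $i$. For $s<q$ it vanishes at both, because $U_p$ is independent. So $f(i)+f(j)=0$, which completes (b).

For (c) we may take $\Gamma=G_0$. For a suitable $C$ we have $\dep(f)>0$, that is, $f(i)+f(j)<0$ on inactive edges. As $f\ge0$ on $U_p$, we get $w\in\W$. Now let an inactive edge join $i$ to some $j\in U_q$. Then $i\notin U_p$, and
\[
\sum_{s\text{ tight}:\ i\in\E_0(U_s)}t_s=-f(i)>f(j)\ge\sum_{s\text{ tight}:\ s\ge q}t_s .
\]
So $i\in\E_0(U_s)$ for some $s<q$. Thus $\E(U_q)=\E_0(U_q)$ for every $q$.
\end{proof}

From now on $r=n^{1/3}$.

\begin{lemma}\label{lem:mass}
\begin{itemize}
\item[(a)] $\Pi_\Gamma\{w:\ \|Y(w)\|\le2n^{3/5},\ w\text{ is not $r$-regular for }\Gamma\}=O(n^{-\infty})$.
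\item[(b)] For every $y\in\mathbb L$, $\Pi\{Y=y\}\le\Pi_0\{Y=y\}=\Theta<\infty$. For large $s$, the words of either parity with $Y(w)$ in any given ball of radius $s$ have $\Pi_0$-mass at least $cs^d$.
\item[(c)] If $\psi$ is continuous on $H$ and has Gaussian decay, then
\[
n^{-d/2}\sum_{w\in\W}\Pi(w)\,\psi(Y(w)/\sqrt n)\longrightarrow\Lambda\int_K\psi .
\]
The limit is halved if the sum is restricted to one parity of $|w|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $i_1,\dots,i_p$ and the lengths $|u_s|$. Up to a bounded factor, $\Pi_\Gamma$ is then
\[
\prod_s\bigl(\mu(U_s)/\mu(\E_\Gamma(U_s))\bigr)^{|u_s|}
\]
times the law under which the letters of each $u_s$ are independent with law $\mu(\cdot\,|\,U_s)$. These ratios are at most $1$, and less than $1$ for non-tight $s$. By Hoeffding's inequality, for any $t\ge1$,
\[
\Pi_\Gamma\{|w|=\ell,\ w\text{ is not $t$-regular}\}\le C\ell^{|\V|}e^{-ct^2/\ell}.
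\]
(The set is empty if $t>\ell$.) Use this with $t=r$ for $\ell\le C_1n^{3/5}$. If $C_1$ is large and $\ell>C_1n^{3/5}$, then by Lemma \ref{lem:reg}(a) no word of length $\ell$ with $\|Y\|\le2n^{3/5}$ is $\ell^{5/9}$-regular, and we use $t=\ell^{5/9}$. Summing over $\ell$ proves (a). It also shows that $a(y)=\Pi_0\{Y=y\}$ is finite.

(b) We have $\W\subset\W_0$ and $\Pi\le\Pi_0$. In the model on $G_0$, an arrival $i$ always adds $\xi_i$ to $Y$. By invariance, $a(y)=\sum_i\mu(i)a(y-\xi_i)$. So $a$ is a non-negative harmonic function of a symmetric nearest-neighbor walk on $\mathbb L\cong\mathbb Z^d$, and it is constant by Liouville's theorem.

On either graph, one step changes the parity of $|w|$ and moves $Y$ by at most $C$. Invariance gives
\begin{equation}\label{eq:par}
\Pi_\Gamma\{Y\in B,\ |w|\text{ even}\}\le\Pi_\Gamma\{\operatorname{dist}(Y,B)\le C,\ |w|\text{ odd}\},
\end{equation}
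and the same with the parities exchanged. This completes (b).

(c) By (b) we may assume that $\psi$ has compact support. By (a) and Lemma \ref{lem:reg}, up to errors $O(n^{-\infty})$, the measure $\Pi$ agrees with $\Pi_0$ where $\dep Y>Cr$ and vanishes where $\dep Y<-Cr$. The remaining strip contributes $O(rn^{(d-1)/2})=o(n^{d/2})$ lattice points. We are left with a Riemann sum. By \eqref{eq:par}, the two parities have the same subsequential limits.
\end{proof}

\subsection{Reflection}

Put $Y_k=Y(W_k)$, $S_k=\sum_{l<k}\xi_{V_l}$ and $M_k=\max_{l\le k}\|S_l\|$. Doob's inequality gives $\EE M_k^2\le Ck$. We have
\[
Y_{k+1}=Y_k+\xi_{V_k}+\nu_{e_k},
\]
where $e_k$ is the edge along which $V_k$ is matched on arrival; the last term is absent if there is no match. A match along an inactive edge is called a \emph{reflection}. Until the first reflection, the chain coincides with the chain on $G_0$ driven by the same arrivals. Let $L_k$ be the number of reflections before time $k$, and let $\tau$ be the exit time from
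\[
R_n=\{w\in\W:\ w\text{ is $r$-regular for }G,\ \|Y(w)\|\le n^{3/5}\}.
\]

\begin{lemma}\label{lem:refl}
\begin{itemize}
\item[(a)] For $k\le\tau$, we have $\|Y_k-Y_0\|+L_k\le C(M_k+r)$.
\item[(b)] $\sum_{x:\,\|Y(x)\|\le n^{3/5}/2}\Pi(x)\,\PP_x(\tau\le2n)=O(n^{-\infty})$.
\item[(c)] For each $a>0$ there is $c_a>0$ with the following property. For any fixed $\eps>0$, all large $n$, all $m\ge\eps n$ and all $x\in R_n$,
\[
\PP_x\bigl(\tau\le m\ \text{ or }\ \dep Y_m\ge a\sqrt m\bigr)\ge c_a .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_0\in R_n$ and $k\le\tau$. Suppose that $y\in H$ satisfies $\dep(y+S_l)\ge D$ for all $l\le k$, where $D\ge C_1r$ and $C_1$ is large. The vector $Z_l=Y_l-S_l-y$ changes only at reflections. At a reflection along $e$, Lemma \ref{lem:reg}(b) gives
\[
\|Z_{l+1}\|^2-\|Z_l\|^2=2\langle Y_l,\nu_e\rangle-2\langle y+S_l,\nu_e\rangle+\|\nu_e\|^2\le Cr-2D\le-D .
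\]
Therefore
\begin{equation}\label{eq:tanaka}
\|Y_k-S_k-y\|^2+DL_k\le\|Y_0-y\|^2 .
\end{equation}

(a) Recall that $\dep Y_0\ge-Cr$. Apply \eqref{eq:tanaka} with $y=Y_0+ty^*$ and $D=t/2$, where $t$ is a large multiple of $M_k+r$.

(b) By invariance and Lemma \ref{lem:mass}(a), visits to irregular words with $\|Y\|\le n^{3/5}$ up to time $2n$ contribute $O(n^{-\infty})$. Any other exit forces $M_{2n}\ge cn^{3/5}$ by (a). This has probability at most $Ce^{-cn^{1/5}}$ by Azuma's inequality, and the starting points have polynomial total mass.

(c) Consider the event that $\dep S_l\ge-\sqrt m$ for all $l\le m$ and $\dep S_m\ge a'\sqrt m$. It holds when the walk stays close to a suitable straight path in the direction $y^*$. By Donsker's theorem, its probability is bounded below for large $m$ by a positive constant depending on $a'$. On this event, if $\tau>m$, apply \eqref{eq:tanaka} with $y=Y_0+2\sqrt m\,y^*$ and $D=\sqrt m/2$. We get $\|Y_m-S_m-y\|\le C\sqrt m$, so $\dep Y_m\ge(a'-C)\sqrt m$. Take $a'=a+C$.
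\end{proof}

\subsection{Convergence in total variation}

Fix $x\in\W$. Let $\|\cdot\|_1$, $\|\cdot\|_2$ and $(\cdot,\cdot)$ refer to $L^1(\Pi)$ and $L^2(\Pi)$, and put
\[
g_n(z)=\frac{P^n(x,z)}{\Pi(z)},\qquad \varphi_n(z)=\frac{2\kappa}{n^{d/2}}\,e^{-\|Y(z)\|^2/2n}\,\one_{\{|z|\equiv|x|+n\}} .
\]

\begin{proposition}\label{prop:tv}
We have $\|g_n-\varphi_n\|_1\to0$.
\end{proposition}

The proof needs two lemmas. Let $\gamma$ be the standard Gaussian law on $H$, conditioned on $K$.

\begin{lemma}\label{lem:weak}
Under $\PP_x$, the vector $Y_n/\sqrt n$ converges in law to $\gamma$.
\end{lemma}

\begin{proof}
Let $p_t(y)=t^{-d/2}e^{-\|y\|^2/2t}$. Then $\partial_tp_t=\frac12\Delta p_t$. Since $K$ is a cone, $\Lambda\int_Kp_t=1/\kappa$ for all $t$. Fix $t>0$, and put $F_k(y)=p_{t+1-k/n}(y/\sqrt n)$ for $0\le k\le n$. Taylor's formula gives, uniformly in $k$ and $y$,
\[
\EE F_{k+1}(y+\xi_{V_k})-F_k(y)=O_t(n^{-3/2}).
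\]
By Lemma \ref{lem:reg}(b), at a reflection before $\tau$, adding $\nu_e$ changes the squared norm of $Y_k+\xi_{V_k}$ by $O(r)$. So it changes $F_{k+1}$ by $O_t(r/n)$. Lemma \ref{lem:refl}(a) gives $\EE_zL_{n\wedge\tau}\le C\sqrt n$. Summing the increments up to time $n\wedge\tau$, we find for every $z\in\W$
\begin{equation}\label{eq:heat}
\bigl|\EE_z\,p_t(Y_n/\sqrt n)-p_{t+1}(Y(z)/\sqrt n)\bigr|\le C_t\bigl(n^{-1/6}+\PP_z(\tau\le n)\bigr).
\end{equation}

Let $\psi$ be Lipschitz with compact support. Let $\rho$ be the law proportional to $\Pi(z)p_t(Y(z)/\sqrt n)$. By Lemma \ref{lem:mass}(c), its normalizing sum $Z$ is equivalent to $n^{d/2}/\kappa$. The symmetry in Lemma \ref{lem:sym} gives
\[
\EE_\rho\,\psi(Y_n/\sqrt n)=\frac1Z\sum_z\Pi(z)\,\psi(Y(z)/\sqrt n)\,\EE_z\,p_t(Y_n/\sqrt n).
\]
By \eqref{eq:heat} and Lemmas \ref{lem:refl}(b) and \ref{lem:mass}(c), this tends to $\kappa\Lambda\int_K\psi\,p_{t+1}$.

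Now drive the chains started from $x$ and from $z$ by the same arrivals. By Lemma \ref{lem:path}(c), their vectors $Y_n$ differ by at most $C(|x|+|z|)$. Lemmas \ref{lem:reg}(a) and \ref{lem:mass} show that
\[
\limsup_n\EE_\rho\min(1,|W_0|/\sqrt n)\le C\sqrt t .
\]
Letting $t\to0$ gives $\EE_x\psi(Y_n/\sqrt n)\to\kappa\Lambda\int_K\psi\,p_1=\int\psi\,d\gamma$.
\end{proof}

The second lemma concerns the model on $G_0$. Its first step adapts the forward coupling of \cite[Section 3]{ABMW18}.

\begin{lemma}\label{lem:coupling}
For every $\delta>0$ there is $\eta>0$ such that the following holds for all large $m$. If $z,z'\in\W_0$ satisfy $|z|\equiv|z'|$, $|z|+|z'|\le\eta m$ and $|[z]-[z']|_1\le\eta\sqrt m$, then
\[
\|P_0^m(z,\cdot)-P_0^m(z',\cdot)\|_\TV\le\delta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one component.} To each component of $G_0$ attach a reference chain, started empty. A non-bipartite component is fed with single items, with law $\mu$ conditioned on the component. A bipartite component is fed with pairs of independent items, with laws $\mu$ conditioned on the two sides. By Lemma \ref{lem:cone}(b),(c), the hypothesis of (A) or of (B) holds. So the reference chain has a finite mean return time to $\emptyset$.

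Feed the same input to a second chain, started from a state $u$ of the component. Assume that $|u|$ is even, and in the bipartite case that $u$ has equally many letters on both sides. We claim that the chains meet in mean time at most $C|u|$.

Observe the second chain at the returns of the reference chain to $\emptyset$. The parity or balance assumption persists at these times, and the length does not increase, by Lemma \ref{lem:path}(c). If the state is not empty, two of its items have classes joined by a walk $v_0,\dots,v_{2l+1}$ in $G_0$ with $1\le l\le|\V|$. Orient the walk so that it starts at the older item, and feed $v_1$ and then $v_2$. (In the bipartite case their order is irrelevant, by Lemma \ref{lem:path}(b).) The item $v_1$ is matched, and not with the younger of our two items. If $v_2$ is also matched, the length drops by $2$; this must happen if $l=1$. Otherwise $v_2$ stays, the length is unchanged, and we have two items joined by a walk of length $2l-1$.

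So feeding at most $|\V|$ suitable edges reduces the length, and each edge fed is one excursion of the reference chain. Every block of $|\V|$ excursions therefore reduces the length with conditional probability at least $c$. The claim follows from Wald's identity.

\emph{Step 2: aligned states.} Call $z,z'$ \emph{aligned} if $Y(z)=Y(z')$ and their numbers of letters in each component have the same parity. We show that, with the same arrivals, the chains on $G_0$ started from aligned states meet in mean time at most $C(1+|z|+|z'|)$.

In a non-bipartite component, wait for one arrival if the parities are odd, and apply Step 1 to both chains. They become empty together in this component, and agree on it afterwards.

In a bipartite component, both words have the same excess $q\ge0$ of letters on one side, say $\A$. Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be the arrivals on the two sides. First feed $b_1,\dots,b_q$ to both chains, and then the pairs $(a_j,b_{q+j})$. By Step 1 there is an index $J$, of mean at most $C(|z|+|z'|)$, at which both are empty. By Lemma \ref{lem:path}(b) the actual order of arrival gives the same matching. So once $a_1,\dots,a_J$ and $b_1,\dots,b_{q+J}$ have arrived, the same items of this component are waiting in both chains.

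The classes within each side, or each non-bipartite component, are independent of the times at which it receives items. So these bounds transfer to real time, up to a constant factor. When the same items are waiting in every component, the two states are equal.

\emph{Step 3: alignment.} Let $m_1=\lfloor\theta m\rfloor$ with $0<\theta<1/2$. Fix an active edge $ij$ and put
\[
\Delta=[z]-[z']-\tfrac12(|z|-|z'|)(\one_i+\one_j).
\]
This integer vector has sum $0$, and $|\Delta|_1\le2\eta\sqrt m$. The content of $m_1$ arrivals is multinomial. Moving one unit from one coordinate to another changes its law by at most $C/\sqrt{m_1}$ in total variation, as one sees by conditioning on the sum of these two coordinates.

We can thus couple the first $m_1$ arrivals $v,v'$ of the two chains so that $[v']=[v]+\Delta$, except with probability at most $C\eta/\sqrt\theta$. On this event $[zv]-[z'v']$ is an integer multiple of $\one_i+\one_j$. So the states at time $m_1$ are aligned, and their total length is at most $(\eta+2\theta)m$. Use the same arrivals from then on. By Step 2 and Markov's inequality, the chains fail to meet by time $m$ with probability at most $C(\eta/\sqrt\theta+\eta+\theta+1/m)$. Choose $\theta$ small, and then $\eta$.
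\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tv}]
Fix a small $\eps>0$, and put $m=2\lfloor\eps n\rfloor$ and $n'=n-m$. Write $o_\eps$ for any quantity whose upper limit as $n\to\infty$ tends to $0$ with $\eps$. Let $\lambda=P^{n'}(x,\cdot)$, and let $\rho$ be the law proportional to $\varphi_{n'}\Pi$. By Lemma \ref{lem:mass}(c), $\|\varphi_{n'}\|_1\to1$ and $\|\varphi_{n'}-\varphi_n\|_1=o_\eps$. It therefore suffices to show that $\|\lambda P^m-\rho\|_\TV=o_\eps$.

The laws $\lambda$ and $\rho$ live on words of the same parity. By Lemmas \ref{lem:mass}(b) and \ref{lem:refl}(b), a chain started from either of them has $\tau>m$ with probability $1-o(1)$. Under both laws $Y/\sqrt{n'}$ converges to $\gamma$. So they can be coupled in such a way that the two values of $Y$ differ by $o(\sqrt n)$ in probability. Lemmas \ref{lem:reg}(a) and \ref{lem:coupling} then give
\[
\|\lambda P_0^m-\rho P_0^m\|_\TV\to0 .
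\]
By Lemma \ref{lem:reg}(b), a first reflection before time $m\wedge\tau$ requires $\dep Y_0\le C(M_m+r)$. This has probability $o_\eps$, since $\gamma$ does not charge the boundary of $K$. Hence $\|\lambda P^m-\rho P^m\|_\TV=o_\eps$.

Finally, since $\Pi$ is invariant and $m$ is even,
\[
\|\rho P^m-\rho\|_\TV\le\frac{1}{\|\varphi_{n'}\|_1}\sum_{z,z'}\Pi(z)P^m(z,z')\bigl(\varphi_{n'}(z)-\varphi_{n'}(z')\bigr)^+
=\EE_\rho\Bigl(1-e^{(\|Y_0\|^2-\|Y_m\|^2)/2n'}\Bigr)^+ .
\]
This is $o_\eps$ by Lemma \ref{lem:refl}(a).
\end{proof}

\subsection{Estimates in $L^2$}\label{sub:L2}

Fix also $w\in\W$, and put $h_n(z)=P^n(z,w)/\Pi(w)$. From here on, constants may depend on $x$ and $w$.

\begin{proposition}\label{prop:L2}
We have $\|h_n\|_2=O(n^{-d/4})$ and $\|g_n-\varphi_n\|_2=o(n^{-d/4})$.
\end{proposition}

We deduce this from a decomposition of the killed kernel $Q_n(z,z')=\PP_z(W_n=z',\ \tau>n)$.

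\begin{lemma}\label{lem:split}
For every $\delta>0$ there is $C_\delta$ such that, for large $n$, we can write $Q_n=Q'+Q''$ with non-negative kernels satisfying
\[
Q'(z,z')\le C_\delta n^{-d/2}\,\Pi(z')\quad\text{and}\quad\sum_{z'}Q''(z,z')\le\delta\qquad\text{for all }z .
\]
\end{lemma}

\begin{proof}
By Doob's inequality, choose $a$ such that, for every $m$, the event
\[
\mathcal G=\{\dep S_l\ge-a\sqrt m/2\text{ for all }l\le m\}
\]
has probability at least $1-\delta/3$. Choose $J$ with $(1-c_a)^J\le\delta/3$, and let $m=\lfloor n/(J+1)\rfloor$. Call $z\in R_n$ \emph{deep} if $\dep Y(z)\ge a\sqrt m$. By Lemma \ref{lem:refl}(c), except with probability $\delta/3$, the chain is either killed or at a deep state at one of the times $m,2m,\dots,Jm$.

Let $z$ be deep. On $\mathcal G\cap\{\tau>m\}$, Lemma \ref{lem:reg}(b) and induction show that there is no reflection before time $m$, and that $\dep Y_m\ge a\sqrt m/2$. So the measure $\PP_z(W_m\in\cdot\,,\ \mathcal G,\ \tau>m)$ is at most $P_0^m(z,\cdot)$. By Lemma \ref{lem:reg}(c), it is carried by words on which $\Pi=\Pi_0$.

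Let $B$ be the set of $u\in\W_0$ that are $r$-regular for $G_0$ and satisfy $|u|\equiv|z|$ and $\|Y(u)-Y(z)\|\le\eta'\sqrt m$. For $\eta'$ small in terms of $\delta$, Lemmas \ref{lem:reg}(a) and \ref{lem:coupling} show that $P_0^m(z,\cdot)$ is within $\delta/3$ of $\Pi_0(\cdot\,|\,B)P_0^m$ in total variation. By invariance, the latter measure is at most $\Pi_0/\Pi_0(B)$. Lemma \ref{lem:mass}(a),(b) gives $\Pi_0(B)\ge n^{d/2}/C_\delta$, uniformly in $z$.

Thus $\PP_z(W_m\in\cdot\,,\ \tau>m)$ is at most $C_\delta n^{-d/2}\Pi$ plus a measure of mass $2\delta/3$. Further steps of the killed chain preserve such a bound, since $\Pi P=\Pi$. We conclude by the Markov property at the first of the times $m,\dots,Jm$ at which the chain is deep.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
The functions $g_k,h_k$ are non-negative, bounded uniformly in $k$, and of norm $1$ in $L^1$. We have $h_{k+n}=P^nh_k$ and $g_{k+n}=(P^n)^*g_k$, where $*$ denotes the adjoint in $L^2(\Pi)$. As $P$ is a contraction of $L^2(\Pi)$, their $L^2$ norms are non-increasing in $k$.

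Let $k\le n$. We first check that killing has a negligible effect. By Lemma \ref{lem:refl}(b),
\[
\|(P^n-Q_n)^*g_k\|_1\le\PP_x(\tau\le2n)=O(n^{-\infty}).
\]
By invariance,
\[
\|(P^n-Q_n)h_k\|_1\le\frac1{\Pi(w)}\sum_{j=0}^n\ \sum_{z\notin R_n}\Pi(z)P^{n+k-j}(z,w).
\]
The terms with $\|Y(z)\|\le n^{3/5}$ add up to $O(n^{-\infty})$ by Lemma \ref{lem:mass}(a). So do the others, by \eqref{eq:back} and Lemma \ref{lem:refl}(b). Both error functions are bounded, so they are also $O(n^{-\infty})$ in $L^2$.

Now use Lemma \ref{lem:split}. The functions $Q'h_k$ and $Q'^*g_k$ are at most $C_\delta n^{-d/2}$ and have $L^1$ norm at most $1$. The Cauchy--Schwarz inequality gives $(Q''f)^2\le\delta\,P^n(f^2)$, so $Q''$ and its adjoint have norm at most $\sqrt\delta$ on $L^2(\Pi)$. Hence $a_n=\|g_n\|_2+\|h_n\|_2$ satisfies
\[
a_{2n}\le\sqrt\delta\,a_n+C'_\delta\,n^{-d/4}
\]
for large $n$. Taking $\sqrt\delta<2^{-d/4}$, iterating along powers of $2$ and using monotonicity, we get $a_n=O(n^{-d/4})$.

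Apply the decomposition once more, with an arbitrary $\delta$, to the last $\lceil n/2\rceil$ steps. It gives $g_n=g'+g''$, where $0\le g'\le C''_\delta n^{-d/2}$ and $\|g''\|_2\le C\sqrt\delta\,n^{-d/4}$ for large $n$. Since $\|\varphi_n\|_2=O(n^{-d/4})$,
\[
\|g_n-\varphi_n\|_2^2=(g_n-\varphi_n,\,g'-\varphi_n)+(g_n-\varphi_n,\,g'')
\le n^{-d/2}\bigl((C''_\delta+2\kappa)\|g_n-\varphi_n\|_1+C\sqrt\delta\bigr).
\]
Use Proposition \ref{prop:tv}, and let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(i) We may assume that $d\ge1$. Then \eqref{eq:tv} is Proposition \ref{prop:tv}. Let $n\equiv|x|+|w|$ and $m=\lfloor\eps n\rfloor$, with $\eps>0$ small and fixed. By Proposition \ref{prop:L2},
\[
\frac{P^n(x,w)}{\Pi(w)}=(g_{n-m},h_m)=(\varphi_{n-m},h_m)+o(n^{-d/2}).
\]
The measure $h_m\Pi$ is a probability, carried by words $z$ with $|z|\equiv|x|+n-m$. By \eqref{eq:back}, Lemma \ref{lem:refl}(a),(b) and Doob's inequality, it gives mass at most $C\sqrt\eps+o(1)$ to $\{\|Y\|>\eps^{1/4}\sqrt n\}$. So all limit points of $n^{d/2}(\varphi_{n-m},h_m)$ are within $C\sqrt\eps$ of $2\kappa$. Letting $\eps\to0$ proves \eqref{eq:llt}.

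(ii) Let $\mathcal P$ be the compact convex set of all laws on $\V$ that satisfy the non-strict Hall inequalities, and write $D(\nu)$ for the relative entropy of $\nu$ with respect to $\mu$. The law proportional to the degrees belongs to $\mathcal P$, so $\cNc(G)$ is dense in $\mathcal P$. The infimum in (ii) is thus $\min_{\mathcal P}D$, which is positive.

If $W(v)=\emptyset$, then $[v]/|v|\in\mathcal P$. The upper bound follows from Sanov's theorem. For the lower bound, fix $\nu\in\cNc(G)$ and $\eta>0$. Under the arrival law $\nu$, part (i) shows that the return probability at time $2n$ decays at most polynomially. The probability that the empirical law of the arrivals is at distance more than $\eta$ from $\nu$ decays exponentially. Changing the measure on the remaining words gives $P^{2n}(\emptyset,\emptyset)\ge e^{-2n(D(\nu)+C_\nu\eta)}$ for large $n$. Let $\eta\to0$.

By (i) and (ii), $\sum_nP^n(\emptyset,\emptyset)$ diverges exactly when $\mu\in\cNc(G)$ and $d\le2$. Its terms fail to tend to $0$ exactly when $\mu\in\Nc(G)$. The classification follows. \qed

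\subsection{Characteristics at criticality}

Let $\mu\in\cNc(G)$ and $d\ge1$. By Lemmas \ref{lem:reg}(a), \ref{lem:refl}(b) and \ref{lem:weak}, the queue lengths satisfy
\[
\bigl(|W_n|_i/\sqrt n\bigr)_{i\in\V}\ \Longrightarrow\ \bigl(2\mu(i)Z(i)^+\bigr)_{i\in\V},\qquad\text{where $Z$ has law }\gamma .
\]
Let $T$ be the first return time to $\emptyset$. The renewal equation gives
\[
\sum_ns^n\,\PP_\emptyset(T>n)=\Bigl((1-s)\sum_ns^nP^n(\emptyset,\emptyset)\Bigr)^{-1}.
\]
From \eqref{eq:llt} and Karamata's Tauberian theorem \cite[XIII.5]{Fel71}, we deduce
\[
\PP_\emptyset(T>n)\sim\frac1{\pi\kappa\sqrt n}\quad(d=1),\qquad \PP_\emptyset(T>n)\sim\frac1{\kappa\log n}\quad(d=2).
\]

\begin{ex}
Take the graph with edges $12,23,24,34$, and $\mu=(a,a,b,b)$ with $a+b=1/2$. The active edges are $12$ and $34$, and $K=\{(s,-s,t,-t):s\ge|t|\}$. So $d=2$, $\Theta=1$, and $K$ is a wedge of angle $2\arctan\sqrt{b/a}$. The chain is null recurrent, with
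\[
P^{2n}(\emptyset,\emptyset)\sim\frac1{4n\sqrt{ab}\,\arctan\sqrt{b/a}} .
\]
For the uniform law this is $4/(\pi n)$.
\end{ex}

\begin{ex}
Attach a pendant node to each node of a complete graph on $k\ge3$ nodes, and let $\mu$ be uniform. The active edges are the pendant ones, so $d=k$. The chain is transient, although $\mu$ is a limit of laws for which it is positive recurrent.
\end{ex}

\section{Dependent arrivals}\label{sec:dep}

The stability half of the theorem of \cite{MBM21} holds without independence. We treat the GM and the EBM together. In the EBM, $G$ is bipartite with sides $\A,\B$, and each time slot brings a pair $(a_k,b_k)\in\A\times\B$. The FIFO policy of \cite{BGM13} is FCFM applied to the word $a_1b_1a_2b_2\dots$, and a state has equally many letters on both sides.

\begin{theorem}\label{thm:dep}
\begin{itemize}
\item[(i)] Let $(V_k)_{k\in\mathbb Z}$ be stationary and ergodic, with marginal $\mu\in\Nc(G)$. Then, almost surely,
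\[
\sup_k|W(V_{-k}\dots V_{-1})|<\infty .
\]
In particular $(|W_n|)_{n\ge0}$ is tight from any initial state.
\item[(ii)] The same holds for the EBM if $(a_k,b_k)_{k\in\mathbb Z}$ is stationary and ergodic, and its marginals have full support and satisfy \eqref{eq:crp}.
\item[(iii)] If in (ii) the pairs are iid, with any joint law, then the empty state is positive recurrent and is reached almost surely from every state.
\end{itemize}
\end{theorem}

For iid pairs, \eqref{eq:crp} is necessary for stability \cite[Section 3]{BGM13}. So (iii) says that FCFM has a maximal stability region for the EBM.

\begin{proof}
In case (i) put $\A=\V$, with one item per slot. In both cases let $\lambda(U)$ be the mean number of arrivals per slot with class in $U$. If $\emptyset\ne U\subset\A$ and all classes of $U$ are waiting at the end of some slot, then $\lambda(U)<\lambda(\E(U))$. Indeed, in case (i) the set $U$ is independent. In case (ii) an item of $\B$ is also waiting, so $U\ne\A$. Choose $\eps\in(0,1)$ such that, for all such sets,
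\begin{equation}\label{eq:gap}
(1+\eps)\lambda(U)<(1-\eps)\lambda(\E(U)).
\end{equation}

Start with an empty buffer just before slot $-k$. Let $\alpha(t)$ be the age of the oldest item with class in $\A$ that is waiting after slot $-t$, with $\alpha(t)=0$ if there is none. We claim that $\alpha(t)\le\eps t$ for all $t\ge t_0$, where $t_0$ is almost surely finite and does not depend on $k$.

Since $\alpha(t)=0$ for $t\ge k$, a failure of this bound has a largest time $t$. Put $t_j=t+\lfloor\eps^jt\rfloor$ for $1\le j\le|\A|+1$; for large $t$ these all exceed $t$. Let $U_j\subset\A$ be the set of classes of the items that arrived by slot $-t_1$ and are waiting after slot $-t_j$. These sets decrease with $j$, and they are non-empty because $\alpha(t)>\eps t$. So $U_j=U_{j+1}=U$ for some $j$.

Every item with class in $\E(U)$ that arrives in the slots $(-t_j,-t_{j+1}]$ finds a compatible item that arrived by slot $-t_1$. Its partner therefore also arrived by slot $-t_1$, and so has its class in $U$. As $\alpha(t_j)\le\eps t_j$, this partner arrived in the slots $[-(1+\eps)t_j,-t_1]$. The ergodic theorem now gives
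\[
\lambda(\E(U))\,(1-\eps)\,\eps^jt\le\lambda(U)\,(1+\eps)\,\eps^jt+o(t),
\]
where the error term depends on the arrivals but not on $k$. This contradicts \eqref{eq:gap} for large $t$, and proves the claim.

Thus every item with class in $\A$ that is waiting after slot $-1$ arrived in a slot at least $-(1+\eps)t_0$. This bounds the buffer uniformly in $k$. Tightness follows from stationarity and Lemma \ref{lem:path}(c), which proves (i) and (ii).

For (iii) we first check, as in \cite[Section 4]{BGM13}, that $\emptyset$ is accessible from every state. Write $a\to a'$ if some $b$ adjacent to $a$ is such that the pair $(a',b)$ has positive probability. The set $U$ of classes reachable from a given one satisfies $\mu_\B(\E(U))\le\mu_\A(U)$, so $U=\A$ by \eqref{eq:crp}.

In a non-empty state, choose a path $a_0\to\dots\to a_l$, where $a_0$ is waiting and $a_l$ is adjacent to a waiting item of $\B$. Feed the corresponding pairs $(a_j,b_j)$. Each $b_j$ is matched with an item that was already waiting. As long as $a_j$ finds no partner, it stays, and the length and the waiting items of $\B$ are unchanged. At the latest for $j=l$ it finds a partner, and the length drops. So $\emptyset$ is accessible.

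By tightness, $\emptyset$ is then positive recurrent. By Lemma \ref{lem:path}(c), a chain started from any state visits a finite set infinitely often, so it reaches $\emptyset$ almost surely.
\end{proof}

\end{document}
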